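\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Gauss}{{\operatorname{Gauss}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\phi}{\varphi}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}

\title[A Schwarzian Equation and the Partition Function]
{A Schwarzian Equation and the Expansion of\\ the Partition Function of a Random Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


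\begin{abstract}
We give a short proof of the theorem of Bleher and Its on the large $N$
expansion of the free energy of a random matrix model with a one-cut regular
polynomial potential $V$. The proof iterates one scalar equation of Schwarzian
type, which is attached to a single orthogonal polynomial and contains the small
parameter only through its square. It yields (1) the expansion of the recurrence
coefficients in powers of $N^{-2}$; (2) the expansion of the free energy in
powers of $N^{-2}$, with the integral formula for its leading term; (3) the
analyticity of all the coefficients in $V$, including the one-sided analyticity
at a singular $V$. No Riemann-Hilbert problem, hierarchy of loop equations, or
concentration estimate is used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $V(z)=\sum_{j=0}^{2d}v_jz^j$ be a real polynomial which tends to $+\infty$
at both ends of the real line. This paper concerns the partition function and
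the free energy
\begin{equation}\label{ZN}
Z_N=\int_{\R^N}\prod_{j<k}(z_j-z_k)^2\,e^{-N\sum_j V(z_j)}\,dz_1\dots dz_N,
\qquad F_N=F_N(V)=-\frac{\ln Z_N}{N^2},
\end{equation}
together with the polynomials $p_n(z)=\kappa_nz^n+\dots$, $\kappa_n>0$, which are
orthonormal for the weight $e^{-NV}$ and obey the recurrence
\begin{equation}\label{rec}
zp_n=\ga_{n+1}p_{n+1}+\be_np_n+\ga_np_{n-1}.
\end{equation}
Following Bleher and Its \cite{BI}, we write $F_N^{\Gauss}=F_N(z^2)$ and
\begin{equation}\label{tau}
\tau_tV(z)=(1-t^{-1})z^2+V(t^{-1/2}z),\qquad t\ge1.
\end{equation}
We give new proofs of the following results of \cite{BI}. The terms used are
defined in Section \ref{equilibrium}.
\begin{enumerate}
\item\label{r1} If $V$ is one-cut regular, then for $n/N$ near $1$ the
coefficients $\ga_n,\be_n$ have complete expansions in powers of $N^{-2}$, whose
terms are analytic in $V$ (Theorem \ref{recurrence} below; Theorems 5.2 and 6.1
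of \cite{BI}).
\item\label{r2} The main theorem: $F_N-F_N^{\Gauss}$ has such an expansion too,
and if all $\tau_tV$ are one-cut regular, then its leading term is an explicit
integral along the path \eqref{tau} (Theorem \ref{main}; Theorems 6.2 and 6.3 of
\cite{BI}, where the condition on $\tau_tV$ is imposed for the expansion as well).
\item\label{r3} The terms of these expansions continue analytically to a singular
one-cut $V$ with nondegenerate end-points (Theorem \ref{onesided}; Theorem 8.8 of
\cite{BI}).
\end{enumerate}
The double scaling limit for the critical quartic potential is a separate result
of \cite{BI}, and we do not consider it.

There are two established approaches to results \eqref{r1} and \eqref{r2}. The
first rests on the steepest descent analysis of a matrix Riemann-Hilbert problem,
with Airy parametrices at the end-points \cite{DKMVZ}. It was used by Ercolani
and McLaughlin \cite{EM} for $V$ close to Gaussian, and then in \cite{BI}. It
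produces a series in $N^{-1}$, whose odd terms are removed afterwards, by the
string equations in \cite{BI} and by the structure of the parametrices in the
work of Kuijlaars and Tibboel \cite{KT}. The second rests on the loop equations.
It goes back to Albeverio, Pastur and Shcherbina \cite{APS} and was brought to a
general form by Borot and Guionnet \cite{BG}, who treat analytic potentials and
all $\beta$-ensembles and need no condition on $\tau_tV$. It requires a large
deviation estimate for the extreme eigenvalues, a priori bounds on the
correlators, and an induction through an infinite hierarchy of equations. For
another method, which applies to several matrices near the Gaussian point, see
\cite{PS}.

Our proof works with one polynomial $p_n$. Rescale $V$ so that $N=n+\frac12$, and
put $\ep=1/N$. From $p_n$ we build a function $y(z)$, holomorphic off an interval
slightly larger than the support of the equilibrium measure, such that
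$y=V'-2/z+O(z^{-2})$ at infinity and such that
\begin{equation}\label{key}
y^2+\ep^2S(y),\qquad\text{where}\quad
S(y)=\Big(\frac{y'}{y}\Big)^2-2\Big(\frac{y'}{y}\Big)',
\end{equation}
extends holomorphically across this interval, up to a negligible error. For
$\ep=0$ these are the usual equations of the equilibrium measure. For $\ep>0$
Cauchy's formula turns them into a fixed point equation for $y$, and its iteration
gives a series in $\ep^2$. So the expansion and its parity come from the same
step, and no local analysis at the end-points is needed. The only a priori
estimate follows from the maximum principle and Harnack's inequality. We quote
only the standard description of the equilibrium measure and the determinantal
formula for the first two correlation functions.

Several ingredients are borrowed, although we prove them here. Proposition
\ref{zeros} is a form of the differential equation for orthogonal polynomials of
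Bauldry, Bonan and Clark, and Chen and Ismail \cite{Bau,BC,CI}, and of Ismail's
electrostatic description of the zeros \cite{Ism}. Section \ref{rough} follows
the weighted potential theory of Gonchar, Rakhmanov, Mhaskar and Saff, see
\cite{ST}. Expression \eqref{key} is classical in the WKB method \cite{Olv}, and a
semiclassical analysis of these polynomials for quartic $V$ was made in
\cite{BI0}. The operator $L$ of Section \ref{coefficients} is the usual inverse of
the linearized loop equation. For covariances in terms of the Jacobi matrix see
\cite{Pas,BD}, and for the rational form of the coefficients when $V$ is even see
\cite{AMM}. In Section \ref{energy}, the linear interpolation is taken from
\cite{BG}, while the reflection of indices and identity \eqref{second} are taken
from \cite{BI}. What appears to be new is the use of \eqref{key} as a closed
equation which proves the expansion.

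Section \ref{finite} contains exact identities for a finite $N$, Section
\ref{equilibrium} the facts about the equilibrium measure, and Section \ref{rough}
the a priori estimate. Results \eqref{r1}, \eqref{r2} and \eqref{r3} are proved in
Sections \ref{coefficients}, \ref{energy} and \ref{singular}, respectively.

\section{Exact Identities for a Finite $N$}\label{finite}

Let $N>0$ be real and $\ep=1/N$. Denote by $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ the scalar product and the norm of $L^2(\R,e^{-NV}dx)$. Fix $n\ge1$,
write $p=p_n$, and let $x_1,\dots,x_n$ be its zeros, which are real and simple. Set
\begin{equation}\label{defs}
\rho=p^2e^{-NV},\qquad \ell_j(z)=\frac{p(z)}{z-x_j},\qquad
w(z)=\ep\,\frac{p'(z)}{p(z)}=\sum_{j=1}^n\frac{\ep}{z-x_j},
\end{equation}
and define the polynomial
\begin{equation}\label{A}
A(z)=\int_\R\frac{V'(z)-V'(x)}{z-x}\,\rho(x)\,dx.
\end{equation}

\begin{prop}\label{zeros}
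All the numbers $A(x_j)$ are positive, and
\begin{equation}\label{gamma}
\ga_n^2=\sum_{j=1}^n\frac{\ep}{A(x_j)}.
\end{equation}
If $Y=V'-2w+\ep A'/A$, then the rational function $Y^2-2\ep Y'$ has no finite
poles other than zeros of $A$.
\end{prop}

\begin{proof}
Fix $j$, shift the variable so that $x_j=0$, and write $\ell=\ell_j$, so that
$p=x\ell$. If $\deg f<n$, then $f-f(0)\ell/\ell(0)=xf_1$ with $\deg f_1<n$, and
$\langle\ell,xf_1\rangle=\langle p,f_1\rangle=0$. Hence
\begin{equation}\label{repr}
\langle\ell,f\rangle=\frac{f(0)}{\ell(0)}\,\|\ell\|^2,\qquad \deg f<n.
\end{equation}
We use this with $f=\ell'$, together with
$\langle p,\ell\rangle=\langle p,\ell'\rangle=0$. Integration by parts gives
\begin{align*}
A(0)&=\int\big(V'(x)-V'(0)\big)\,x\ell^2e^{-NV}dx
=\ep\int(x\ell^2)'e^{-NV}dx=\ep\|\ell\|^2,\\
A'(0)&=\int\big(V'(x)-V'(0)-xV''(0)\big)\,\ell^2e^{-NV}dx\\
&=2\ep\langle\ell,\ell'\rangle-V'(0)\|\ell\|^2
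=\Big(\ep\,\frac{p''(0)}{p'(0)}-V'(0)\Big)\|\ell\|^2.
\end{align*}
Thus, with $B=V'+\ep A'/A$, the function $\ep p''-Bp'$ vanishes at every $x_j$.
The assertion about $Y=B-2w$ now follows from the identity
\[
Y^2-2\ep Y'=B^2-2\ep B'+4\ep\,\frac{\ep p''-Bp'}{p}.
\]
By \eqref{repr}, the $\ell_j$ form an orthogonal basis of the polynomials of
degree less than $n$. Since
$\langle p_{n-1},\ell_j\rangle=\kappa_n/\kappa_{n-1}=1/\ga_n$, Parseval's identity
for $p_{n-1}$ reads $\ga_n^2=\sum_j\|\ell_j\|^{-2}$, which is \eqref{gamma}.
\end{proof}

For an integer $N$, let $\E$, $\Cov$ and $\Var$ refer to the probability density
proportional to the integrand in \eqref{ZN}, and write $\tr f=\sum_jf(z_j)$. Let
$Q=(Q_{ij})_{i,j\ge0}$ be the symmetric tridiagonal matrix with $Q_{nn}=\be_n$ and
$Q_{n-1,n}=\ga_n$, so that $[f(Q)]_{ij}=\langle fp_i,p_j\rangle$.

\begin{prop}\label{covariance}
For any polynomials $f$ and $g$,
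\begin{equation}\label{cov}
\Cov(\tr f,\tr g)=\sum_{i<N\le j}[f(Q)]_{ij}[g(Q)]_{ij},\qquad
\frac1N\,\E\tr f'=\Cov(\tr f,\tr V').
\end{equation}
\end{prop}

\begin{proof}
With respect to the measure $e^{-NV}dx$, the first two correlation functions of
the points $z_j$ are $K(x,x)$ and $K(x,x)K(x',x')-K(x,x')^2$, where
$K(x,x')=\sum_{i<N}p_i(x)p_i(x')$, see \cite[Chapter 5]{Dei}. Therefore
\[
\Cov(\tr f,\tr g)=\sum_{i<N}[f(Q)g(Q)]_{ii}-\sum_{i,j<N}[f(Q)]_{ij}[g(Q)]_{ij},
\]
which is the first formula. The operator $\sum_j\partial/\partial z_j$ annihilates
the Vandermonde determinant, so integration by parts gives
$\E\tr f'=N\,\E(\tr f\,\tr V')$. The case $f=1$ shows that $\E\tr V'=0$, and the
second formula follows.
\end{proof}

\section{The Equilibrium Measure for a One-Cut $V$}\label{equilibrium}

We recall the standard description, see \cite{ST,DKM,Dei}. The equilibrium
measure of $V$ is the unique compactly supported probability measure $\nu$ on
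$\R$ of finite logarithmic energy such that, for some constant $l$, the function
\begin{equation}\label{phi}
\phi(x)=V(x)-2U(x)-l,\qquad U(z)=\int\ln|z-x|\,d\nu(x),
\end{equation}
vanishes on the support of $\nu$ and is nonnegative on $\R$. The polynomial $V$ is
{\it one-cut} if the support is an interval $[a,b]$. In that case there is a
polynomial $h$ such that, with $R(z)=(z-a)(z-b)$ and $\sqrt R\sim z$ at infinity,
\begin{equation}\label{nu}
d\nu=\frac{h\sqrt{|R|}}{2\pi}\,dx\ \text{ on }[a,b],\qquad
\om(z):=\int\frac{d\nu(x)}{z-x}=\frac{V'(z)-h(z)\sqrt{R(z)}}{2}.
\end{equation}
It is {\it one-cut regular} if, in addition, $h>0$ on $[a,b]$ and $\phi>0$ on
$\R\setminus[a,b]$.

The condition $\om=1/z+O(z^{-2})$ says that $h$ is the polynomial part of
$V'/\sqrt R$ at infinity and that
\begin{equation}\label{T}
T_0=0,\quad T_1=2,\qquad\text{where}\quad
T_j=\frac1{2\pi i}\oint\frac{z^jV'(z)}{\sqrt{R(z)}}\,dz .
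\end{equation}
All contours in this paper go once around the cut in the positive direction. Put
\begin{equation}\label{gb}
\ga=\frac{b-a}{4},\qquad \be=\frac{a+b}{2}.
\end{equation}
The substitution $z=\be+\ga(\zeta+\zeta^{-1})$, for which
$dz/\sqrt R=d\zeta/\zeta$, turns \eqref{T} into
\begin{equation}\label{AB}
\begin{aligned}
\sum_{j=2}^{2d}jv_j\sum_{0\le 2k\le j-2}\binom{j-1}{2k+1}\binom{2k+1}{k}
\be^{j-2k-2}\ga^{2k+2}&=1,\\
\sum_{j=1}^{2d}jv_j\sum_{0\le 2k\le j-1}\binom{j-1}{2k}\binom{2k}{k}
\be^{j-2k-1}\ga^{2k}&=0.
\end{aligned}
\end{equation}

We fix $d$ and allow $v_{2d}=0$, since our paths end at a quadratic polynomial. A
{\it regular family} is a compact set of one-cut regular polynomials of degree at
most $2d$ which satisfy, with common constants $c,C>0$, the bound
\begin{equation}\label{growth}
V(x)\ge cx^2-C,\qquad x\in\R.
\end{equation}
Near a polynomial with $v_{2d}>0$ this bound is automatic. Denote by
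$\mathcal R$ the ring of polynomials in
\[
v_0,\dots,v_{2d},\quad a,\quad b,\quad (b-a)^{-1},\quad h(a)^{-1},\quad h(b)^{-1}.
\]
It contains the coefficients of $h$. The next proposition is well known, cf.\
\cite{KM}.

\begin{prop}\label{perturb}
Let $V^*$ be one-cut, with $h(a)h(b)\ne0$.
\begin{enumerate}
\item[(a)] For $V$ near $V^*$, system \eqref{T} has a unique solution $a(V),b(V)$
near the end-points of $V^*$. This solution makes every element of $\mathcal R$ an
analytic function of $V$, whose partial derivatives again belong to $\mathcal R$.
\item[(b)] If $V^*$ is regular and $c,C$ are fixed, then every $V$ which is close
enough to $V^*$ and satisfies \eqref{growth} is one-cut regular, with support
$[a(V),b(V)]$.
\end{enumerate}
\end{prop}

\begin{proof}
At a solution of \eqref{T} we have $V'/\sqrt R=h+O(z^{-2})$, so that
$\partial_aT_j=a^jh(a)/2$ and $\partial_bT_j=b^jh(b)/2$ for $j=0,1$. The Jacobian
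$(b-a)h(a)h(b)/4$ is nonzero and invertible in $\mathcal R$, and (a) follows from
the implicit function theorem.

In case (b), the corresponding $h$ stays positive on a fixed neighborhood of the
support for $V^*$. By Cauchy's formula, $(V'-h\sqrt R)/2=1/z+O(z^{-2})$ is the
Cauchy transform of the measure in \eqref{nu}, which is thus a probability
measure. For this measure $\phi'=\operatorname{Re}(h\sqrt R)$ on $\R$. With a
suitable $l$, the function $\phi$ therefore vanishes on $[a,b]$ and is positive on
the rest of that neighborhood. It is positive for large $|x|$ by \eqref{growth},
and on the remaining compact set by continuity in $V$.
\end{proof}

By compactness, a regular family $\mathcal K$ has the following two properties.
First, for small $\eta>0$ the polynomials $V/s$ with $V\in\mathcal K$ and
$|s-1|\le2\eta$ form a regular family. Second, for every $\de>0$ there is
$c_\de>0$ such that, for all $V\in\mathcal K$,
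\begin{equation}\label{philow}
\phi(x)\ge c_\de(1+x^2),\qquad x\in\R\setminus[a-\de,b+\de].
\end{equation}

\section{An A Priori Estimate of the Orthogonal Polynomials}\label{rough}

In this section and in Propositions \ref{closed} and \ref{half}, $V$ ranges over a
regular family with
\begin{equation}\label{normal}
[a,b]=[-1,1],\qquad\text{and}\qquad N=\ep^{-1}=n+\tfrac12\to\infty.
\end{equation}
Fix $\de>0$ so small that no $h$ of the family vanishes in the closure of
\[
D=\{z\in\C:\ \operatorname{dist}(z,[-1,1])<4\de\},
\qquad\text{and put}\qquad I=[-1-3\de,1+3\de].
\]
All estimates are uniform in $V$. An $O$-estimate of a function of $z$ is meant to
hold, for large $n$, uniformly on each compact subset of $\C\setminus I$, or of
$D\setminus I$ if so indicated. Such estimates of holomorphic functions can be
differentiated. We write $f\approx g$ if $f-g=O(\ep^K)$ for every $K$.

\begin{prop}\label{apriori}
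Every real polynomial $P$ of degree at most $n$ satisfies
\begin{equation}\label{tail}
P(x)^2e^{-NV(x)}\le CN^3e^{-N\phi(x)}\|P\|^2,\qquad x\in\R.
\end{equation}
For large $n$ we have $|x_j|\le1+2\de$ for all $j$, and $w=\om+O(\ep\ln N)$.
\end{prop}

\begin{proof}
On an interval $J$ of length $\ep$, expansion in Legendre polynomials gives
$\max_JP^2\le(n+1)^2\ep^{-1}\int_JP^2$. If $J$ meets $[-1,1]$, then $NV$ varies by
$O(1)$ on $J$. Hence $P^2\le CN^3e^{NV}\|P\|^2$ on $[-1,1]$, where
$NV=Nl+2nU+U$. The function $\ln|P|-nU$ is subharmonic off $[-1,1]$ and bounded
above at infinity, so the maximum principle gives
\begin{equation}\label{BW}
|P(z)|^2\le C_0N^3e^{Nl+2nU(z)}\|P\|^2,\qquad z\in\C.
\end{equation}
This implies \eqref{tail}, because $Nl+2nU-NV=-N\phi-U$ and $U$ is bounded below.

Since $\langle p,\ell_j\rangle=0$, the zero $x_j$ is the mean of the probability
density $\ell_j^2e^{-NV}/\|\ell_j\|^2$. By \eqref{tail} and \eqref{philow},
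$|x_j|\le1+2\de$ for large $n$.

Next we bound $\kappa_n$ from below. Split $[-1,1]$ into $n$ intervals of
$\nu$-measure $1/n$ and pick a point $t_j$ in each. For real $x$, the function
$f(t)=\ln\max(|x-t|,1/n)$ has total variation at most $2\ln(1+2n)$ on $[-1,1]$.
Also $n\int f\,d\nu\le nU(x)+C$, as $\nu$ has a bounded density. Therefore
\[
\sum_j\ln|x-t_j|\le\sum_jf(t_j)\le nU(x)+2\ln(1+2n)+C.
\]
As $p/\kappa_n$ has the least norm among monic polynomials of degree $n$,
\[
\kappa_n^{-2}\le\Big\|\prod_j(x-t_j)\Big\|^2
\le CN^4e^{-Nl}\int_\R e^{-N\phi-U}dx\le CN^4e^{-Nl}.
\]
Now consider $\ln(C_0N^3)+Nl+2nU-2\ln|p|$. This function is harmonic off $I$,
infinity included. It is nonnegative by \eqref{BW}, and its value at infinity is
$O(\ln N)$ by the last bound. By Harnack's inequality it is $O(\ln N)$, and hence
so is its gradient. This means that $p'/p=n\om+O(\ln N)$.
\end{proof}

\section{The Schwarzian Equation and the Expansion of the Recurrence Coefficients}
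\label{coefficients}

Define on $\C\setminus I$
\begin{equation}\label{y}
G(z)=\int_I\frac{\rho(x)\,dx}{z-x},\qquad y=V'-2w+\ep\,\frac{G'}{G},\qquad
y_0=h\sqrt R,\qquad u=y-y_0.
\end{equation}
By \eqref{tail}, $\int_I\rho\approx1$. For $z$ in a compact subset of
$\C\setminus I$, the numbers $1/(z-x)$, $x\in I$, lie in a sector whose opening
stays away from $\pi$. So $G$ and $1/G$ are both $O(1)$, and $u$ is holomorphic
off $I$. Since $y_0=V'-2\om$ and $(2n+1)\ep=2$, Proposition \ref{apriori} gives
\begin{equation}\label{u}
u=O(\ep\ln N),\qquad\text{and}\qquad u(z)=O(z^{-2})\ \text{ as }z\to\infty.
\end{equation}

We shall use the linear operator
\begin{equation}\label{L}
Lf(z)=\frac1{2\pi i\sqrt{R(z)}}\oint\frac{f(\xi)}{h(\xi)}\,\frac{d\xi}{z-\xi},
\end{equation}
where the contour lies in $D\setminus I$ and leaves $z$ outside. One contour
serves for all $z$ in a given compact subset of $\C\setminus I$, so an estimate of
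$f$ in $D\setminus I$ implies the same estimate of $Lf$ in $\C\setminus I$. By
Cauchy's theorem, $Lf=0$ if $f$ is holomorphic in $D$. By Cauchy's formula for the
exterior of the contour,
\begin{equation}\label{inverse}
L(y_0f)=f-\frac{c}{\sqrt R}\quad
\text{if $f$ is holomorphic off $I$ and $f=\frac cz+O(z^{-2})$ at infinity.}
\end{equation}
The next proposition is the main step of the proof.

\begin{prop}\label{closed}
With $S$ as in \eqref{key},
\begin{equation}\label{system}
yG\approx A,\qquad G\approx\frac1{\sqrt R}-L(uG),\qquad
u\approx-\frac12\,L\big(u^2+\ep^2S(y_0+u)\big).
\end{equation}
For large $n$ the polynomial $A$ has no zeros in $D$.
\end{prop}

\begin{proof}
We have $\ep\rho'=(2w-V')\rho$, and $\rho\approx0$ at the ends of $I$. Integration
by parts gives
\[
\ep G'(z)\approx\int_I\frac{2w(x)-V'(x)}{z-x}\,\rho(x)\,dx.
\]
Adding $(V'(z)-2w(z))G(z)$, we get
\[
y(z)G(z)\approx\int_I\frac{V'(z)-V'(x)}{z-x}\,\rho(x)\,dx
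+\sum_{j=1}^n\frac{2\ep}{z-x_j}\int_I\frac{\rho(x)\,dx}{x-x_j}.
\]
By Proposition \ref{apriori} and \eqref{philow}, all these integrals may be
extended to $\R$. The first then becomes $A(z)$, and the others become
$\langle p,\ell_j\rangle=0$. Thus $yG\approx A$.

Apply $L$ to $y_0G+uG\approx A$. By \eqref{inverse} this gives the second
relation in \eqref{system}. It follows from \eqref{u} that $G=1/\sqrt R+o(1)$, and
hence $A=h+o(1)$. This holds on the boundary of $D$, and so inside $D$. Therefore
$A$ is bounded away from zero in $D$.

In $D\setminus I$ we can now take the logarithmic derivative of $yG\approx A$. It
shows that the function $Y$ of Proposition \ref{zeros} satisfies
$Y\approx y+\ep y'/y$. When we substitute this in $Y^2-2\ep Y'$, the terms linear
in $\ep$ cancel:
\[
Y^2-2\ep Y'\approx y^2+\ep^2S(y)=y_0^2+2y_0u+u^2+\ep^2S(y).
\]
The left side is holomorphic in $D$ by Proposition \ref{zeros}, and $y_0^2$ is a
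polynomial, so $L$ annihilates both. By \eqref{u} and \eqref{inverse},
$L(y_0u)=u$. This gives the third relation.
\end{proof}

\begin{rem}
Here is the reason behind the cancellation. Let $q$ be the Cauchy transform of
$pe^{-NV}$. If $I$ is replaced by $\R$, then $G=pq$, and $y^2+\ep^2S(y)$ is
$-2\ep^2$ times the Schwarzian derivative of $e^{NV}q/p$. The latter function
jumps by a constant across the real line, so its Schwarzian derivative has no jump.
\end{rem}

\begin{prop}\label{half}
Under assumption \eqref{normal},
\begin{equation}\label{halfexp}
\be_n\sim\sum_{k\ge0}b_k\ep^{2k},\qquad
\ga_n^2\sim\sum_{k\ge0}c_k\ep^k,\qquad
\ga_{n+1}^2\sim\sum_{k\ge0}c_k(-\ep)^k,
\end{equation}
where $b_0=0$, $c_0=1/4$, and all $b_k,c_k$ are fixed polynomials in the
coefficients of $h$ and in $1/h(\pm1)$.
\end{prop}

\begin{proof}
Insert \eqref{u} in the last relation of \eqref{system}. We get
$u=O(\ep^2\ln^2N)$, and inserting this in turn, $u=O(\ep^2)$. If $u$ has an
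expansion in powers of $\ep^2$ with error $O(\ep^{2K})$, $K\ge1$, then
$u^2+\ep^2S(y_0+u)$ has one in $D\setminus I$ with error $O(\ep^{2K+2})$, and by
\eqref{system} so does $u$. The same induction applies to the equation for $G$.
Hence
\begin{equation}\label{yG}
y\sim\sum_{k\ge0}\ep^{2k}y_k,\qquad G\sim\sum_{k\ge0}\ep^{2k}G_k,\qquad
G_0=\frac1{\sqrt R}.
\end{equation}

By \eqref{rec}, the density $\rho$ has mean $\be_n$ and variance
$\ga_n^2+\ga_{n+1}^2$. The residues of $zG$ and $1/G$ at infinity therefore give
\begin{equation}\label{moments}
\be_n\approx\frac1{2\pi i}\oint zG\,dz,\qquad
\ga_n^2+\ga_{n+1}^2\approx-\frac1{2\pi i}\oint\frac{dz}{G},
\end{equation}
where we take the contour in $D\setminus I$. Since $A$ has no zeros in $D$,
formula \eqref{gamma} says that $2\ga_n^2=\frac1{2\pi i}\oint 2w\,dz/A$.
Substitute $2w=V'-y+\ep G'/G$. The term $V'/A$ contributes nothing, and in the
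other two we use $A\approx yG$. Subtracting the second relation in
\eqref{moments}, we find
\begin{equation}\label{difference}
\ga_n^2-\ga_{n+1}^2\approx\frac{\ep}{2\pi i}\oint\frac{G'}{yG^2}\,dz.
\end{equation}
Now \eqref{halfexp} follows from \eqref{yG}--\eqref{difference}.

It remains to check the form of the coefficients. Let $\mathcal A$ be the ring of
polynomials in the coefficients of $h$ and in $1/h(\pm1)$, and let
$\mathcal F=\mathcal A[z,1/R,1/h]$. For $f\in\mathcal F$ the integral \eqref{L} is
a sum of residues at $\pm1$, so $\sqrt R\,Lf$ is a polynomial in $1/(z\pm1)$ over
$\mathcal A$. By induction, $\sqrt R\,y_k$ and $\sqrt R\,G_k$, $k\ge1$, are such
polynomials, because the coefficients of $u^2$, $S(y)$ and $uG$ needed at each
step belong to $\mathcal F$. The coefficients of $G'/(yG^2)$ belong to
$\mathcal F$ as well. Evaluating \eqref{moments} at infinity and
\eqref{difference} at $\pm1$, we get $b_k,c_k\in\mathcal A$.
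\end{proof}

We now drop assumption \eqref{normal}.

\begin{theo}\label{recurrence}
For every regular family $\mathcal K$ there is $\eta>0$ such that, as
$N\to\infty$, uniformly for $V\in\mathcal K$ and $|n/N-1|\le\eta$,
\begin{equation}\label{recexp}
\ga_n\sim\sum_{k\ge0}N^{-2k}\ga^{(2k)}\Big(\frac nN;V\Big),\qquad
\be_n\sim\sum_{k\ge0}N^{-2k}\be^{(2k)}\Big(\frac{n+\frac12}N;V\Big).
\end{equation}
The functions $\ga^{(0)}(s;V)$, $\be^{(0)}(s;V)$ are the quantities \eqref{gb} for
$V/s$. Each of $\ga^{(2k)}(s;V)$, $\be^{(2k)}(s;V)$ has the form $s^{-2k}r(V/s)$
with $r\in\mathcal R$, and so is analytic in $s$ and $V$.
\end{theo}

\begin{proof}
Take $\eta$ as at the end of Section \ref{equilibrium}. With $s=(n+\frac12)/N$ we
have $NV=(n+\frac12)V/s$. Map the support for $V/s$ affinely onto $[-1,1]$ and
apply Proposition \ref{half} with $\ep=1/(sN)$. In the original variable, the
coefficients in \eqref{halfexp} become elements $b_k,c_k$ of $\mathcal R$
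evaluated at $V/s$, with $b_0=\be$ and $c_0=\ga^2$. This proves the assertion about
$\be_n$.

Let $\hbar=1/N$ and $\Phi(s,\hbar)=\sum_k\hbar^ks^{-k}c_k(V/s)$. Use the second
expansion in \eqref{halfexp} for the index $n$ and the third for the index $n-1$,
and take the average:
\[
\ga_n^2\sim\frac12\left[\Phi\Big(\frac nN+\frac\hbar2,\hbar\Big)
+\Phi\Big(\frac nN-\frac\hbar2,-\hbar\Big)\right].
\]
After Taylor expansion at $s=n/N$ the right side is even in $\hbar$. By
Proposition \ref{perturb}(a), its coefficient at $\hbar^{2k}$ has the form
$s^{-2k}r(V/s)$. Both properties survive taking the square root, since the leading
term is $\ga^2$ and $1/\ga\in\mathcal R$.
\end{proof}

\section{Expansion of the Free Energy for a One-Cut Regular $V$}\label{energy}

\begin{lem}\label{covexp}
For any polynomials $f,g$, the quantity $\Cov(\tr f,\tr g)$ has a complete
expansion in powers of $N^{-2}$, uniformly on regular families. Its coefficients
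belong to $\mathcal R$ and are bilinear in $f,g$.
\end{lem}

\begin{proof}
Since $Q$ is tridiagonal, for large $N$ the sum in \eqref{cov} is a fixed
polynomial in finitely many of the $\ga_{N+j}$, $\be_{N+j}$. Substituting
\eqref{recexp} and expanding at $s=1$, we get a series in $1/N$ with coefficients
in $\mathcal R$. The sum is invariant under the reflection $i\mapsto2N-1-i$ of the
indices of $Q$, which sends $\ga_{N+j}$ to $\ga_{N-j}$ and $\be_{N+j}$ to
$\be_{N-j-1}$. In \eqref{recexp} this replaces the arguments $1+j/N$ and
$1+(j+\frac12)/N$ by $1-j/N$ and $1-(j+\frac12)/N$, which amounts to changing the
sign of $1/N$. Hence the series is even.
\end{proof}

As in \cite{BI}, we say that $V$ satisfies {\it Hypothesis R\/} if $\tau_tV$ is
one-cut regular whenever $t\ge1$. We can now prove the main theorem.

\begin{theo}\label{main}
Let $V$ be a one-cut regular polynomial. Then
\begin{equation}\label{Fexp}
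F_N-F_N^{\Gauss}\sim F+N^{-2}F^{(2)}+N^{-4}F^{(4)}+\dots,
\end{equation}
uniformly on regular families, and the coefficients are analytic in
$v_0,\dots,v_{2d}$. If $v_0=0$ and $V$ satisfies Hypothesis R, then
\begin{equation}\label{F}
F=\int_1^\infty\frac{1-t}{t^2}\,\Theta(t)\,dt,\qquad
\Theta(t)=2\ga^4(t)+4\ga^2(t)\be^2(t)-\frac12.
\end{equation}
Here $\ga(t),\be(t)$ are the quantities \eqref{gb} for $\tau_tV$. They solve
system \eqref{AB} with $v_j$ replaced by $t^{-j/2}v_j+(1-t^{-1})\de_{j2}$.
\end{theo}

\begin{proof}
The polynomial $V_0(z)=(z-\be)^2/(2\ga^2)$ is one-cut regular, with the same
support $[a,b]$ as $V$ and with $h=\ga^{-2}$. An affine change of variables in
\eqref{ZN} gives $F_N(V_0)=F_N^{\Gauss}-\frac12\ln(2\ga^2)$. Put
$V_\theta=(1-\theta)V_0+\theta V$, $0\le\theta\le1$. The corresponding convex
combination of the two equilibrium measures satisfies the conditions stated at
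\eqref{phi} for $V_\theta$. So $V_\theta$ is one-cut regular, with support $[a,b]$
and with
\[
h_\theta=(1-\theta)\ga^{-2}+\theta h.
\]
When $V$ ranges over a regular family, so do the $V_\theta$. Let $f$ be the
primitive of $V-V_0$ with $f(0)=0$. The derivative of $F_N(V_\theta)$ in $\theta$
is $N^{-1}\E_{V_\theta}\tr f'$, and \eqref{cov} gives
\begin{equation}\label{interp}
F_N(V)-F_N^{\Gauss}=-\frac12\ln(2\ga^2)
+\int_0^1\Cov_{V_\theta}(\tr f,\tr V_\theta')\,d\theta.
\end{equation}
Expansion \eqref{Fexp} follows from Lemma \ref{covexp}. Apart from the logarithm,
each coefficient is the integral over $[0,1]$ of a polynomial in
\begin{equation}\label{form}
\theta,\quad v_0,\dots,v_{2d},\quad a,\quad b,\quad (b-a)^{-1},\quad
h_\theta(a)^{-1},\quad h_\theta(b)^{-1}.
\end{equation}
It is therefore analytic in $(V,a,b)$ wherever $a<b$, $h(a)>0$ and $h(b)>0$. By
Proposition \ref{perturb} it is analytic in $V$.

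We turn to \eqref{F}. Under Hypothesis R, the polynomials $\tau_tV$, together with
their limit $z^2$, form a regular family, since \eqref{growth} for $V$ implies
$\tau_tV(x)\ge\min(1,c)x^2-C$. Scaling the variables in \eqref{ZN} by $\sqrt t$ we
get
\[
F_N(\tau_tV)=F_N\big(V+(t-1)z^2\big)-\tfrac12\ln t.
\]
Differentiate twice and scale back:
\begin{equation}\label{second}
\frac{d^2}{dt^2}F_N(\tau_tV)=-\frac1{t^2}\Big(\Var_{\tau_tV}(\tr z^2)-\frac12\Big).
\end{equation}
By \eqref{cov} the variance equals
$\ga_N^2\big[\ga_{N-1}^2+\ga_{N+1}^2+(\be_{N-1}+\be_N)^2\big]$. By Theorem
\ref{recurrence} it tends to $\Theta(t)+\frac12$ uniformly in $t$. Hence
$F(\tau_tV)$ has second derivative $-\Theta(t)/t^2$. As $t\to\infty$, the
coefficients of $\tau_tV-z^2$ are $O(t^{-1/2})$. Both $F$ and $\Theta$ depend
analytically on the potential and vanish for $z^2$, so both are $O(t^{-1/2})$. The
function
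\[
F(\tau_tV)-\int_t^\infty\frac{t-t'}{t'^2}\,\Theta(t')\,dt'
\]
is thus affine in $t$ and tends to zero at infinity. So it vanishes, and $t=1$
gives \eqref{F}.
\end{proof}

\section{Analytic Continuation to a Singular $V$}\label{singular}

The coefficients found above have denominators only at the end-points. This gives
the last result.

\begin{theo}\label{onesided}
Let $V^*$ be a one-cut polynomial of degree $2d$, possibly singular, with
$h(a)h(b)\ne0$. Then $F$, all $F^{(2k)}$, and the $s$-derivatives of any order of
$\ga^{(2k)}$, $\be^{(2k)}$ at $s=1$ extend analytically from the one-cut regular
$V$ near $V^*$ to a full neighborhood of $V^*$. In particular, if $\tau_tV^*$ is
one-cut regular for $t>1$, then $F(\tau_tV^*)$ and $F^{(2k)}(\tau_tV^*)$ are
analytic on $[1,\infty)$.
\end{theo}

\begin{proof}
The density of $\nu$ is nonnegative, so $h(a)>0$ and $h(b)>0$ for $V^*$. Substitute
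the solution $a(V),b(V)$ of Proposition \ref{perturb}(a) in the expressions
described in Theorem \ref{recurrence} and at \eqref{form}. This gives analytic
functions near $V^*$. By the uniqueness of that solution, it remains to show that
the end-points of one-cut regular polynomials $V\to V^*$ tend to those of $V^*$.

The equation $T_1=2$ says that $xV'(x)$ has mean $2$ for the arcsine law on
$[a,b]$. Near $V^*$ we have $xV'(x)\ge cx^2-C$, so the second moment
$\be^2+2\ga^2$ of this law is bounded. Take any subsequence along which $a$, $b$,
and hence $h$, converge. The limit of \eqref{nu} is a probability measure which
satisfies the conditions stated at \eqref{phi} for $V^*$, so it is the equilibrium
measure of $V^*$. Its support is the limit of $[a,b]$, because the limit of $h$ is
a nonzero polynomial.
\end{proof}

\end{document}
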